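\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\GmodH}{\Gamma\backslash\mathbb H}
\newcommand{\pslz}{\mathrm{PSL}_2(\mathbb Z)}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Hyperbolic lattice points and Kloosterman sums]
{Locally averaged hyperbolic lattice point counting via Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petridis and Risager showed that a local average over the center reduces
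the error in the hyperbolic circle problem for $\pslz$ to
$O(X^{7/12+\e})$. Their argument rests on two theorems of Luo and Sarnak,
one on the rate of quantum ergodicity and one on a spectral exponential
sum. We give a short proof that needs neither theorem, no pre-trace
formula and no $L$-functions of cusp forms. Poisson summation turns the
unsmoothed count into a sum of Kloosterman sums $S(m,n;c)$, and Selberg's
identity extracts a common divisor $q$ of $m,n,c$. Weil's bound handles
$q>X^{1/6}$. Kuznetsov's formula and the large sieve handle the rest.
\end{abstract}
\maketitle

\section{Introduction}

The group $\G=\pslz$ acts on the upper half-plane $\HH$, preserving the
measure $d\mu(z)=y^{-2}dx\,dy$, where $z=x+iy$, and the function
\[
u(z,w)=\frac{\abs{z-w}^2}{4\,\Im z\,\Im w}.
\]
The hyperbolic circle problem concerns the growth of
\[
N(z,w,X)=\#\{\gamma\in\G:\ 4u(\gamma z,w)+2\le X\}.
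\]
By a theorem of Selberg \cite[Theorem 12.1]{Iw02} this equals
$3X+O(X^{2/3})$ for fixed $z,w$; here $3=\pi/\mathrm{vol}(\GmodH)$. The
true exponent is expected to be $1/2+\e$. Petridis and Risager
\cite[Theorem 1.1]{PR} obtained an intermediate exponent for the local
average
\[
N_f(X)=\int_{\GmodH}f(z)N(z,z,X)\,d\mu(z).
\]
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Petridis--Risager]\label{main}
For every smooth function $f\ge0$ of compact support on $\GmodH$ and every
$\e>0$,
\[
N_f(X)=3X\int_{\GmodH}f\,d\mu+O_{f,\e}(X^{7/12+\e}).
\]
\end{theorem}

The exponent arises as follows. With $T\approx\sqrt X$, we write the error
at scale $T$ as $\sum_{q\ge1}E_q$, where $E_q$ is a weighted sum of
Kloosterman sums $S(r,1;c)$ with $c\asymp T/q$. We show that
\[
E_q\ll T^\e\min\bigl(Tq^{-1/2},\ T^{3/2}q^{-2}\bigr).
\]
The two bounds meet at $q=T^{1/3}$, and the sum over $q$ is
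$O(T^{7/6+\e})$.

\begin{remark}
The proof in \cite{PR}, the only earlier one known to us, inserts a
smoothed kernel in the pre-trace formula. It then removes the
eigenfunctions with the Luo--Sarnak bound for the quantum variance, and
estimates what remains with their bound for $\sum X^{it_j}$ \cite{LS}.
These results depend on a mean Lindel\"of estimate for Rankin--Selberg
$L$-functions. None of these steps is quoted or reproved here, and we do
not need Weyl's law or the Maa\ss--Selberg relations. Our inputs are
general facts that were all known by 1982: Weil's bound, Selberg's
identity, Kuznetsov's formula, the spectral large sieve, and the absence
of exceptional eigenvalues for $\G$.
\end{remark}

\begin{remark}
The idea of playing Weil's bound against the spectral large sieve comes
from the work of Iwaniec \cite{Iw84} and Luo--Sarnak \cite{LS} on prime
geodesics. Selberg's identity is the counterpart of the Hecke relations
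used there. Weil's bound for $S(n^2,1;c)$ with small $c$ also enters the
approach to that problem of Soundararajan and Young \cite{SY}, which builds
on Bykovskii \cite{By}. Counting solutions of $ad-bc=1$ by Poisson
summation and Kuznetsov's formula is a standard method going back to
Deshouillers and Iwaniec; see \cite{GG} and \cite[Section 1.4]{GM}.
Individual sums with a twist like the one in Proposition \ref{kloo} were
studied by Steiner \cite{St}. Our contribution is the reduction of
Sections \ref{unfolding} and \ref{discs}, which brings $N_f(X)$ itself
within reach of these tools, and the resulting splitting by the single
parameter $q$.
\end{remark}

\begin{remark}
Bir\'o \cite{Bi} proved an analogue of Theorem \ref{main} for all cofinite
groups, with the exponent $5/8$. Without averaging, Selberg's bound has
been improved by a power of $\log X$ for certain pairs of Heegner points
\cite{CCLR}, and to $O(X^{1/2+\e})$ for cocompact groups and almost all
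pairs $(z,w)$ \cite{CD}. The last two results do not cover $z=w$.
\end{remark}

\begin{remark}
Section \ref{sums} states the quoted results and derives the estimate that
we need from them. Sections \ref{unfolding} and \ref{discs} are
elementary, and Section \ref{upper} completes the proof. We write
$e(x)=e^{2\pi ix}$, and $\one[\,\cdot\,]$ for the indicator of a
condition. Implied constants may depend on $f$, on $\e$, and on the order
of any derivative being estimated.
\end{remark}

\section{Sums of Kloosterman sums}\label{sums}

Let $S(m,n;c)=\sum e((ma+nd)/c)$, summed over residues $a,d$ modulo $c$
with $ad\equiv1$. Weil's bound and the elementary bound for Ramanujan sums
read
\begin{equation}\label{weil}
S(r,1;c)\ll c^{1/2+\e},\qquad \abs{S(0,n;c)}=\abs{S(n,0;c)}\le(n,c);
\end{equation}
see \cite[Corollary 11.12 and (3.5)]{IK}. Selberg's identity is
\begin{equation}\label{selberg}
S(m,n;c)=\sum_{q\mid(m,n,c)}q\,S(mn/q^2,1;c/q)\qquad(m,n\in\Z).
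\end{equation}
It follows from the orthogonality of additive characters alone \cite{Xi}.

Let $\mathcal B$ consist of an orthonormal basis of even and odd Maa\ss{}
cusp forms for $\G$, with counting measure, and of the Eisenstein series
$E(z,1/2+it)$, $t\in\R$, with measure $dt/\pi$. Each $\omega\in\mathcal B$
has eigenvalue $1/4+t_\omega^2$ with $t_\omega$ real
\cite[Chapter 11]{Iw02}. For a cusp form we define $\rho_\omega(r)$ by
\[
\omega(z)=(y\cosh\pi t_\omega)^{1/2}\sum_{r\ne0}\rho_\omega(r)
K_{it_\omega}(2\pi\abs ry)e(rx),
\]
and for an Eisenstein series we put
$\rho_\omega(r)=\zeta(1+2it)^{-1}\sum_{ab=\abs r}(a/b)^{it}$. Let $g$ run
through orthonormal bases of the holomorphic cusp forms of all even
weights $k=k_g$, and write
\[
g(z)=\Bigl(\frac{(4\pi)^k}{4(k-1)!}\Bigr)^{1/2}
\sum_{r\ge1}\rho_g(r)r^{(k-1)/2}e(rz),\qquad \rho_g(r)=0\quad(r<0).
\]

\begin{theorem}[Kuznetsov's formula]\label{kuz}
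Let $h\in C_c^\infty(0,\infty)$, and let $r\ne0$ be an integer. Then
\begin{align*}
\sum_{c\ge1}\frac{S(r,1;c)}c\,h\Bigl(\frac{4\pi\sqrt{\abs r}}c\Bigr)
&=\int_{\mathcal B}\overline{\rho_\omega(1)}\rho_\omega(r)
  \Bigl(\int_\R H(\xi)e^{2it_\omega\xi}d\xi\Bigr)d\omega\\
&\quad+\sum_g i^{k_g}\overline{\rho_g(1)}\rho_g(r)
  \int_0^\infty J_{k_g-1}(x)h(x)\frac{dx}x,
\end{align*}
where $H(\xi)=\int_0^\infty h(x)\cos(x\cosh\xi)\,dx/x$ if $r>0$. If $r<0$,
then $\cosh$ is replaced by $\sinh$.
\end{theorem}

This is \cite[Theorems 2.3 and 2.5]{Mo}; see also \cite{Ku} and
\cite[Theorem 1]{DI}. We have written the Bessel kernels as the classical
integrals \cite[10.9.8, 10.32.7]{NIST}
\begin{align*}
\frac{\pi i}{2\sinh\pi t}\bigl(J_{2it}(x)-J_{-2it}(x)\bigr)
 &=\int_\R\cos(x\cosh\xi)e^{2it\xi}d\xi,\\
2\cosh(\pi t)K_{2it}(x)&=\int_\R\cos(x\sinh\xi)e^{2it\xi}d\xi,
\end{align*}
which converge locally uniformly in $x>0$.

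\begin{theorem}[{Spectral large sieve \cite[Theorem 2]{DI}}]\label{sieve}
For $K,Y\ge1$ and complex numbers $a_r$, $0<\abs r\le Y$,
\[
\int_{\abs{t_\omega}\le K}\Bigl|\sum_r a_r\rho_\omega(r)\Bigr|^2d\omega
+\sum_{k_g\le K}\Bigl|\sum_r a_r\rho_g(r)\Bigr|^2
\ll(K^2+Y)Y^\e\sum_r\abs{a_r}^2.
\]
\end{theorem}

These two theorems are used only in part (b) of the next proposition.

\begin{prop}\label{kloo}
Fix a compact interval $I\subset(0,\infty)$. Let $C>0$, $M\ge1$, and
$\lambda\in\R$ with $\abs\lambda\ge1/2$. For each integer $r$ with
$M\le\sqrt{\abs r}<2M$, let $B_r$ be smooth and supported in $I$, with
$\abs{B_r^{(j)}}\le b_r$ for $0\le j\le6$. Put
\[
\mathcal S=\sum_r\sum_{c\ge1}S(r,1;c)\,B_r(C/c)\,
e\bigl(\lambda\sqrt{\abs r}\,C/c\bigr).
\]
Then, with constants depending only on $I$ and $\e$,
\begin{enumerate}
\item[(a)] $\mathcal S\ll C^{3/2+\e}\norm b_1$;
\item[(b)] $\mathcal S\ll\abs\lambda MC^{1+\e}\norm b_2$, provided that
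$M\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
Only $c\ll C$ contribute, so (a) follows from \eqref{weil}.

For (b) we may assume that all the $r$ have the same sign. Put
$L=\lambda M$ and $K=2\abs L$, so that $K\ge M$. With
$\theta=\sqrt{\abs r}/M\in[1,2)$, define
\[
V_r(w)=\theta w^{-2}B_r(w/\theta),\qquad
h_r(4\pi Mw/C)=wV_r(w)e(Lw).
\]
The $V_r$ are supported in a fixed compact subset of $(0,\infty)$, and
$V_r^{(j)}\ll b_r$ for $j\le6$. We apply Theorem \ref{kuz} to the inner
sum in
\[
\frac{\mathcal S}C=\sum_r\sum_{c\ge1}\frac{S(r,1;c)}c\,
h_r\Bigl(\frac{4\pi\sqrt{\abs r}}c\Bigr).
\]

The function $H$ attached to $h_r$ is
\[
H_r(\xi)=\int_0^\infty V_r(w)e(Lw)\cos(2\pi\eta w)\,dw,
\]
where $\eta=(2M/C)\cosh\xi$ or $\eta=(2M/C)\sinh\xi$, according to the
sign of $r$. Let $\Delta=1+\bigl|\abs\eta-\abs L\bigr|$. Six integrations
by parts show that this integral and its derivatives in $\eta$ are
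$O(b_r\Delta^{-6})$. Since $M\le C$, every derivative of $\eta$ in $\xi$
is bounded by $2+\abs\eta\ll K\Delta$. Hence
$H_r^{(j)}\ll b_rK^j\Delta^{-2}$ for $j\le4$, and
\[
\int_\R H_r(\xi)e^{2it\xi}d\xi
=\frac1{1+(2t/K)^4}\int_\R a_r(\xi)e^{2it\xi}d\xi,
\]
where $a_r=H_r+K^{-4}H_r^{(4)}\ll b_r\Delta^{-2}$. For each fixed $\xi$ we
apply Cauchy--Schwarz and Theorem \ref{sieve} on $\abs{t_\omega}\le K$ and
on the dyadic ranges beyond it. As $\abs r<4M^2\le4K^2$, this gives
\[
\int_{\mathcal B}\frac{\abs{\rho_\omega(1)}}{1+(2t_\omega/K)^4}
\Bigl|\sum_r a_r(\xi)\rho_\omega(r)\Bigr|\,d\omega
\ll K^2M^\e\norm b_2\,\Delta^{-2}.
\]
We now integrate over $\xi$. The set where $\abs\eta\le4$ has measure
$O(\log2C)$, and $\Delta\gg K$ on it. Elsewhere
$\abs{d\eta/d\xi}\ge\abs\eta/2$. Thus
\[
\int_\R\frac{d\xi}{\Delta^2}\ll\frac{\log2C}{K^2}
+\int_4^\infty\frac{d\eta}{\eta\,(1+\bigl|\eta-\abs L\bigr|)^2}
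\ll\frac{\log2C}K,
\]
as one sees by splitting at $\eta=\abs L/2$. So $\mathcal B$ contributes
$O(KC^\e\norm b_2)$ to $\mathcal S/C$.

For the holomorphic forms, note that $h_r\ll b_r$, and that all the $h_r$
are supported in one range $x\asymp M/C\le1$. There
$\abs{J_{k-1}(x)}\le(x/2)^{k-1}/(k-1)!\ll k^{-4}$. For each fixed $x$ we
apply Cauchy--Schwarz and Theorem \ref{sieve} on dyadic ranges of $k$.
After integration against $dx/x$ the contribution is
$O(M^{1+\e}\norm b_2)$, which is also $O(KC^\e\norm b_2)$.
\end{proof}

\section{Unfolding the local average}\label{unfolding}

To $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\ne1$
we attach the nonzero quadratic form
\[
Q_\gamma(Z)=\det(Z,\gamma Z)=cZ_1^2+(d-a)Z_1Z_2-bZ_2^2,
\]
defined up to sign. It satisfies
\begin{equation}\label{uQ}
4u(\gamma z,z)=\abs{Q_\gamma(z,1)}^2/y^2.
\end{equation}
Let $\mathcal P$ be the projective plane of nonzero real binary quadratic
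forms up to scalars. The group $\G$ acts on it by
$\sigma Q=Q\circ\sigma^{-1}$, and
$\sigma Q_\gamma=Q_{\sigma\gamma\sigma^{-1}}$. Let
$\mathcal A\subset\mathcal P$ be the chart $Q(1,0)\ne0$, which we identify
with the plane of monic quadratic polynomials. We shall unfold $N_f(X)$ in
such a way that only a compact part of this chart is seen. This keeps
$a/c$ and $d/c$ bounded.

\begin{lem}\label{cutoff}
There is a nonnegative $\Phi\in C_c^\infty(\HH\times\mathcal A)$ whose
extension by zero satisfies
\[
\sum_{\sigma\in\G}\Phi(\sigma z,\sigma Q)=f(z)
\qquad(z\in\HH,\ Q\in\mathcal P).
\]
\end{lem}

\begin{proof}
Take a nonnegative $\chi_0\in C_c^\infty(\HH)$ that is positive on a set
projecting onto the support of $f$. Then
$f_0=f\chi_0/\sum_\sigma\chi_0\circ\sigma$, read as $0$ where $f=0$, lies
in $C_c^\infty(\HH)$, and $\sum_\sigma f_0(\sigma z)=f(z)$.

A nonzero form cannot vanish at all of $(1,0)$, $(0,1)$, $(1,1)$. Hence
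three translates $\sigma_i\mathcal A$, $\sigma_i\in\G$, cover the compact
manifold $\mathcal P$. Choose a smooth partition of unity
$\chi_1,\chi_2,\chi_3$ subordinate to this cover, and put
$\Phi(z,Q)=\sum_{i=1}^3f_0(\sigma_iz)\chi_i(\sigma_iQ)$.
\end{proof}

For real $\alpha,\beta$ define
\[
\psi(z,\alpha,\beta)=\Phi\bigl(z,(Z-\alpha)(Z-\beta)\bigr),\qquad
R=R(z,\alpha,\beta)=\frac{\abs{z-\alpha}\abs{z-\beta}}y.
\]
Monic polynomials with bounded coefficients have bounded roots, so
$\psi\in C_c^\infty(\HH\times\R^2)$. Since $R\ge y$, we have $R\asymp1$ on
the support of $\psi$.

The measure $R^{-2}d\alpha\,d\beta$ is the product of two copies of the
Poisson measure $y\abs{z-\alpha}^{-2}d\alpha$. The latter has mass $\pi$
and is preserved by $(z,\alpha)\mapsto(\sigma z,\sigma\alpha)$. Also,
$\sigma$ sends the form with roots $\alpha,\beta$ to the form with roots
$\sigma\alpha,\sigma\beta$. Folding the integral by Lemma \ref{cutoff}
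therefore gives
\begin{equation}\label{mass}
\int_{\HH\times\R^2}\psi R^{-2}\,d\mu\,d\alpha\,d\beta
=\pi^2\int_{\GmodH}f\,d\mu.
\end{equation}

We compare $N_f$ with
\[
\mathcal N(T)=\sum_{c\ge1}\ \sum_{\substack{a,d\in\Z\\ad\equiv1\ (c)}}
\int_\HH\psi\Bigl(z,\frac ac,-\frac dc\Bigr)\,
\one\Bigl[R\Bigl(z,\frac ac,-\frac dc\Bigr)\le\frac Tc\Bigr]\,d\mu(z).
\]

\begin{lem}\label{compare}
There is a constant $\kappa$ such that, for $T=\sqrt{X-2}\ge2$,
\[
\mathcal N(T-\kappa)-O(\log T)\le N_f(X)\le\mathcal N(T+\kappa)+O(\log T).
\]
\end{lem}

\begin{proof}
The identity contributes $O(1)$ to $N_f(X)$. For every other $\gamma$ we
insert Lemma \ref{cutoff} with $Q=Q_\gamma$, and take $\sigma z$ and
$\sigma\gamma\sigma^{-1}$ as new variables. By \eqref{uQ},
\[
N_f(X)=O(1)+\sum_{\gamma\ne1}\int_\HH\Phi(z,Q_\gamma)\,
\one\bigl[\abs{Q_\gamma(z,1)}\le Ty\bigr]\,d\mu(z).
\]
Here $z$ stays in a fixed compact set, and only $c\ne0$ contributes. We
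choose the sign of $\gamma$ so that $c\ge1$. Then $\gamma$ corresponds to
a triple $(c,a,d)$ with $ad\equiv1\pmod c$. With $\alpha=a/c$ and
$\beta=-d/c$,
\[
Q_\gamma(Z,1)/c=(Z-\alpha)(Z-\beta)+c^{-2}.
\]
So $\abs{Q_\gamma(z,1)}/y$ differs from $cR$ by at most a constant
$\kappa$, and in particular $c\ll T$. Moreover
$\Phi(z,Q_\gamma)-\psi(z,\alpha,\beta)$ is $O(c^{-2})$, and it vanishes
unless $a,d\ll c$. There are $O(c)$ such pairs $(a,d)$ for each $c$, so
replacing $\Phi$ by $\psi$ costs $O(\log T)$. The lemma follows because
$\psi\ge0$.
\end{proof}

\section{Fourier integrals over Euclidean discs}\label{discs}

For $v>0$ and $m,n\in\Z$ put
\begin{align*}
\Psi_v(\alpha,\beta)&=\int_\HH\psi(z,\alpha,\beta)\,
 \one[v/2<R\le v]\,d\mu(z),\\
G_{m,n}(v)&=\iint_{\R^2}\Psi_v(\alpha,\beta)\,e(-m\alpha+n\beta)\,
 d\alpha\,d\beta.
\end{align*}
We shall see that $R\le v$ is a Euclidean disc in suitable coordinates. We
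can then use the decay of order $3/2$ familiar from the Gauss circle
problem, in the following standard form.

\begin{lem}\label{disc}
Let $F\in C_c^\infty(\R^2)$ and $\nu\in\R$. For $v$ in a fixed compact
subinterval of $(0,\infty)$,
\[
\iint_{\tau^2+\ell^2\le v^2}F(\tau,\ell)e(-\nu\tau)\,d\tau\,d\ell
=\sum_\pm e(\mp\nu v)A_\pm(v),
\]
where $A_\pm$ is smooth and
$A_\pm^{(j)}\ll(1+\abs\nu)^{-3/2}\norm F_{C^{J}}$, with $J$ depending only
on $j$.
\end{lem}

\begin{proof}
If $h$ is smooth and even, then so is
$h'(s)/(2s)=\frac12\int_0^1h''(ts)\,dt$. By iteration $h(\sqrt w)$ is
smooth on $w\ge0$, with derivatives controlled by those of $h$. Applying
this to $h(s)=\int_{-1}^1F(\tau,ts)\,dt$, we can write
\[
\int_{\ell^2\le w}F(\tau,\ell)\,d\ell=\sqrt w\,F_1(\tau,w)
\]
with $F_1$ smooth for $w\ge0$. We take $w=v^2-\tau^2$ and insert
$1=\chi(\tau/v)+\chi(-\tau/v)$, where $\chi$ is smooth and vanishes on
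$(-\infty,-1/2]$. The substitutions $\tau=\pm(v-s)$ give the stated
formula with
\begin{align*}
A_\pm(v)&=\int_0^\infty s^{1/2}F_\pm(s,v)e(\pm\nu s)\,ds,\\
F_\pm(s,v)&=\chi(1-s/v)\sqrt{2v-s}\;F_1\bigl(\pm(v-s),s(2v-s)\bigr).
\end{align*}
The function $F_\pm$ is smooth for $s\ge0$, and zero for $s\ge3v/2$.
Differentiate $j$ times in $v$ under the integral. If $\abs\nu\le1$, the
bound is trivial. Otherwise, one integration by parts gains a factor
$\abs\nu^{-1}$ and leaves $s^{-1/2}e(\pm\nu s)$ times a smooth function. A
second gains $\abs\nu^{-1/2}$, because
$\int_0^{s_0}s^{-1/2}e(\pm\nu s)\,ds\ll\abs\nu^{-1/2}$ uniformly in $s_0$.
\end{proof}

\begin{lem}\label{shape}
The function $\Psi_v$ is continuous and compactly supported. There is a
compact interval $I\subset(0,\infty)$ such that, for all $m,n\in\Z$,
\[
G_{m,n}(v)=\sum_{\lambda\in\{\pm1,\pm1/2\}}
e\bigl(\lambda\sqrt{\abs{mn}}\,v\bigr)A_{m,n,\lambda}(v),
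\]
where $A_{m,n,\lambda}$ is smooth, is supported in $I$, and satisfies
\begin{equation}\label{Abound}
A_{m,n,\lambda}^{(j)}\ll(1+\abs{mn})^{-3/4}(1+\abs{m-n})^{-2}.
\end{equation}
\end{lem}

\begin{proof}
We have $(z-\alpha)(\bar z-\beta)/y=\ell+i\tau$, where
\[
\tau=\alpha-\beta,\qquad\ell=y+\frac{(x-\alpha)(x-\beta)}y.
\]
Thus $R^2=\tau^2+\ell^2$. As a function of $z$, $\ell$ has no critical
point: if $\partial_x\ell=0$, then $x=(\alpha+\beta)/2$ and
$\partial_y\ell=1+\tau^2/(4y^2)>0$. So $\tau,\ell,\beta$, together with
one of $x,y$, are local coordinates on $\HH\times\R^2$. Using a partition
of unity and integrating out the fourth coordinate, we obtain
$p\in C_c^\infty(\R^3)$, independent of $v$, with
\[
\Psi_v(\alpha,\beta)=\int_\R p(\tau,\ell,\beta)\,
\one\bigl[v^2/4<\tau^2+\ell^2\le v^2\bigr]\,d\ell.
\]
This proves the first assertion.

Let $\nu=\operatorname{sgn}(m)\sqrt{\abs{mn}}$. Since $\abs\nu$ lies
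between $\abs m$ and $\abs n$, we have $\abs{\nu-m}\le\abs{m-n}$. From
$-m\alpha+n\beta=-m\tau+(n-m)\beta$ we get
\begin{align*}
G_{m,n}(v)&=\iint_{v^2/4<\tau^2+\ell^2\le v^2}F(\tau,\ell)e(-\nu\tau)\,
 d\tau\,d\ell,\\
F(\tau,\ell)&=e((\nu-m)\tau)\int_\R p(\tau,\ell,\beta)e((n-m)\beta)\,
 d\beta.
\end{align*}
The last integral and its derivatives decay faster than any power of
$\abs{m-n}$. Hence $\norm F_{C^J}\ll(1+\abs{m-n})^{-2}$ for each $J$.

Since $R\asymp1$ on the support of $\psi$, all the $G_{m,n}$ vanish
outside one compact subinterval of $(0,\infty)$. Apply Lemma \ref{disc} to
the discs of radii $v$ and $v/2$, and multiply the result by a fixed
function in $C_c^\infty(0,\infty)$ that equals $1$ on this subinterval.
\end{proof}

We record the size of the weights in \eqref{Abound}. For $r\ne0$ let
$W(r)=\sum_{mn=r}(1+\abs{m-n})^{-2}$. Then
\begin{equation}\label{W}
W(r)\ll1,\qquad\sum_{0<\abs r<4M^2}W(r)\ll M\quad(M\ge1).
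\end{equation}
To see this, fix the difference $m-n$. At most two pairs have a given
product. Only $O(M)$ pairs have $\abs{mn}<4M^2$, since this forces
$\min(\abs m,\abs n)<2M$. Now sum over the difference. It follows from
\eqref{Abound} and \eqref{W} that $\sum_{m,n}\abs{G_{m,n}(v)}$ converges.

\section{Upper bounds}\label{upper}

Let $T\ge2$. The periodization of $\Psi_v$ modulo $\Z^2$ is continuous and
has summable Fourier coefficients. It is therefore equal everywhere to its
Fourier series $\sum_{m,n}G_{m,n}(v)e(m\alpha-n\beta)$. Taking $v=T/c$ and
$(\alpha,\beta)=(a/c,-d/c)$, we obtain the exact formula
\begin{equation}\label{poisson}
\mathcal N(T)-\mathcal N(T/2)
=\sum_{c\ge1}\sum_{m,n\in\Z}S(m,n;c)\,G_{m,n}(T/c),
\end{equation}
in which only $c\asymp T$ contribute.

\begin{lem}\label{zero}
The terms of \eqref{poisson} with $mn=0$ add up to
\[
\frac94T^2\int_{\GmodH}f\,d\mu+O(T\log T).
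\]
\end{lem}

\begin{proof}
We have $S(0,0;c)=\varphi(c)$, Euler's function, and
\[
\sum_{T/(2R)<c\le T/R}\varphi(c)=\frac9{4\pi^2}\frac{T^2}{R^2}+O(T\log T)
\]
for $R\asymp1$. Integrating against $\psi$ and using \eqref{mass}, we see
that $m=n=0$ gives the stated expression. By \eqref{weil} and
\eqref{Abound}, the other terms are
\[
\ll\sum_{n\ge1}n^{-2}\sum_{c\ll T}(n,c)
\ll T\sum_{n\ge1}n^{-2}\sum_{q\mid n}1\ll T.\qedhere
\]
\end{proof}

By Selberg's identity \eqref{selberg}, the terms of \eqref{poisson} with
$mn\ne0$ add up to $\sum_{q\ge1}E_q$, where
\[
E_q=q\sum_{mn\ne0}\ \sum_{c\ge1}S(mn,1;c)\,
G_{qm,qn}\Bigl(\frac T{qc}\Bigr).
\]

\begin{lem}\label{Eq}
We have $E_q\ll T^{3/2+\e}q^{-2}$ for all $q$, and
$E_q\ll T^{1+\e}q^{-1/2}$ for $q\le T$.
\end{lem}

\begin{proof}
Insert Lemma \ref{shape} and fix one of the four values of $\lambda$.
Collect the terms with $mn=r$, and split into blocks
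$M\le\sqrt{\abs r}<2M$ with $M=1,2,4,\dots$. Each block is a sum
$\mathcal S$ as in Proposition \ref{kloo}, with $q\lambda$ in place of
$\lambda$ and with
\[
C=T/q,\qquad B_r=q\sum_{mn=r}A_{qm,qn,\lambda},\qquad
b_r\ll q^{-1/2}M^{-3/2}W(r).
\]
By \eqref{W} we have $\norm b_1\ll q^{-1/2}M^{-1/2}$ and
$\norm b_2\ll q^{-1/2}M^{-1}$.

Part (a) bounds a block by $q^{-1/2}C^{3/2+\e}M^{-1/2}$. Summing over all
$M$ proves the first estimate. Now let $q\le T$. The same bound shows that
the blocks with $M>C$ contribute $O(q^{-1/2}C^{1+\e})$. By part (b), each
of the $O(\log T)$ remaining blocks is
\[
\ll qM\cdot C^{1+\e}\cdot q^{-1/2}M^{-1}\le T^{1+\e}q^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{Eq} gives
\[
\sum_{q\ge1}\abs{E_q}\ll T^{1+\e}\sum_{q\le T^{1/3}}q^{-1/2}
+T^{3/2+\e}\sum_{q>T^{1/3}}q^{-2}\ll T^{7/6+\e}.
\]
Together with \eqref{poisson} and Lemma \ref{zero}, this yields
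\[
\mathcal N(T)-\mathcal N(T/2)
=\frac94T^2\int_{\GmodH}f\,d\mu+O(T^{7/6+\e}).
\]
We add these formulas for $T,T/2,T/4,\dots$, stopping when the argument
falls below $2$, where $\mathcal N$ is bounded. The result is
\[
\mathcal N(T)=3T^2\int_{\GmodH}f\,d\mu+O(T^{7/6+\e}).
\]
For $T=\sqrt{X-2}$ we have $(T\pm\kappa)^2=X+O(X^{1/2})$, so Lemma
\ref{compare} completes the proof.
\end{proof}

\begin{remark}
For $m\ne n$, the last factor of \eqref{Abound} supplies a further
$q^{-2}$ in Lemma \ref{Eq}. All such terms therefore contribute only
$O(X^{1/2+\e})$. This plays the part of the quantum ergodicity step in
\cite{PR}. It also shows that any improvement of the exponent $7/12$ is a
question about the sums $S(n,n;c)$ alone.
\end{remark}

\end{document}
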